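\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rd}{\operatorname{rd}}
\newcommand{\Sp}{\operatorname{Sp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Amenable subgroups and Rapid Decay]{Amenable subgroups and Rapid Decay: finitely presented counterexamples and graphs of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
There is a finitely presented group without the Rapid Decay property whose amenable subgroups are virtually abelian, undistorted and of uniformly cubic growth. In contrast, a graph of hyperbolic groups has the Rapid Decay property if and only if its cyclic subgroups have uniformly polynomial growth, however distorted the vertex-groups are. The proofs rest on a controlled Higman embedding, and on a Haagerup inequality for hyperbolic groups that involves no length function.
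\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finitely generated group, with word length $|\cdot|$ and balls $B(r)$. Its {\em decay function} $\rd_G(r)$ is the smallest constant such that
$$\|f*g\|_2\le \rd_G(r)\,\|f\|_2\,\|g\|_2$$
for all finitely supported $f,g\ge 0$ with $f$ supported in $B(r)$. The group has the {\em Rapid Decay property} if $\rd_G$ is bounded by a polynomial. The {\em amenable growth} of $G$ is
$$\alpha_G(r)=\max\{\#(A\cap B(r)) : A\le G\text{ amenable}\}.$$
A non-negative function on an amenable subgroup has operator norm equal to its $\ell^1$-norm. Applied to the indicator function of $A\cap B(r)$, this gives
\begin{equation}\label{obstruction}
\alpha_G(r)\le \rd_G(r)^2 .
\end{equation}

Rapid Decay was established for free groups by Haagerup \cite{Haagerup}, and for hyperbolic groups by Jolissaint \cite{Jolissaint} and de la Harpe \cite{Harpe}. It enters the work of Connes and Moscovici on the Novikov conjecture \cite{CM} and that of Lafforgue on the Baum--Connes conjecture \cite{Lafforgue}. The usual way to disprove it is to exhibit an amenable subgroup of superpolynomial growth, and Chatterji and Gautero \cite{CG} show that no other obstruction occurs among closed $3$-manifold groups. Sapir \cite{Sapir} found finitely generated groups that fail Rapid Decay and have no such subgroup. Whether this can happen in a finitely presented group is recorded as an open question in \cite{CG}.

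Inequality \eqref{obstruction} suggests a sharper question, since it requires a single polynomial to bound all the amenable subgroups at once. Sapir's groups are built from free abelian groups of unbounded rank, so their failure of Rapid Decay is still detected by \eqref{obstruction}. Our main result settles both questions. We call a subgroup {\em flat} if it is finitely generated, virtually abelian and undistorted.

\begin{theorem}\label{main}
There are finitely presented groups $G_1$ and $G_2$ without the Rapid Decay property, all of whose amenable subgroups are flat. Moreover, for some constants $C,c>0$ and all large $r$:
\begin{enumerate}
\item $\alpha_{G_1}(r)\le Cr^3$, whereas $\rd_{G_1}(r)\ge \exp(c(\log r)^2)$;
\item $G_2$ is torsion-free, and $\rd_{G_2}(r)\ge \exp(cr^{1/3})$.
\end{enumerate}
\end{theorem}

So for $G_1$ the amenable subgroups do not explain the failure of Rapid Decay, even when they are taken all together. Our second theorem gives a large class of groups for which they do. Unlike the combination theorem of \cite{CG}, it makes no assumption on the distortion of the vertex-groups. A tree is a CAT(0) cube complex of dimension one.

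\begin{theorem}\label{criterion}
Let $G$ be a finitely generated group acting with finitely many orbits of vertices on a CAT(0) cube complex of dimension $d$. Suppose that each vertex stabilizer has a homomorphism with amenable kernel into a hyperbolic group. Then $G$ has the Rapid Decay property if and only if $\alpha_G$ is bounded by a polynomial. If $\alpha_G(r)=O(r^b)$, then $\rd_G(r)=O(r^{(b+3d+7)/2})$.
\end{theorem}

\begin{corollary}\label{hyperbolicgraphs}
Let $G$ be the fundamental group of a finite graph of hyperbolic groups, with arbitrary edge-groups. Then $G$ has the Rapid Decay property if and only if there is a polynomial $P$ such that
$$\#\{n\in\Z : |g^n|\le r\}\le P(r)$$
for every $r\ge1$ and every $g\in G$ of infinite order.
\end{corollary}

The proofs use three results. The first is a form of Higman's embedding theorem that keeps track of both sides of \eqref{obstruction}.

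\begin{proposition}\label{embedding}
Every finitely generated, recursively presented group $H$ is an undistorted subgroup of a finitely presented group $G$ such that:
\begin{enumerate}
\item $G$ has the Rapid Decay property if and only if $H$ does;
\item $\alpha_G(r)\le C\bigl(r^2+r\,\alpha_H(Cr)\bigr)$ for some constant $C$;
\item if every amenable subgroup of $H$ is flat, the same holds in $G$;
\item if $H$ is torsion-free, so is $G$.
\end{enumerate}
\end{proposition}

The second provides the groups to be embedded. The mechanism behind $H_1$ is that the decay function of a direct power of a free Burnside group grows at least like a high power of $r$, while all its amenable subgroups are finite.

\begin{proposition}\label{examples}
There are finitely generated, recursively presented groups $H_1$ and $H_2$, all of whose amenable subgroups are flat, such that for some $C,c>0$ and all large $r$:
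\begin{enumerate}
\item $\alpha_{H_1}(r)\le Cr^2$ and $\rd_{H_1}(r)\ge\exp(c(\log r)^2)$;
\item $H_2$ is torsion-free and $\rd_{H_2}(r)\ge\exp(cr^{1/3})$.
\end{enumerate}
\end{proposition}

The third is a Haagerup inequality in which the radius of the support does not appear. For a finite subset $\Omega$ of a group, let $\kappa(\Omega)$ be the largest number of elements of $\Omega$ lying in one coset of an amenable subgroup. This number is unchanged by inversion and by left or right translation. For finitely supported functions, put
$$\Delta(f_1,f_2,f_3)=\sum_{g_1g_2g_3=1}f_1(g_1)f_2(g_2)f_3(g_3).$$

\begin{proposition}\label{lengthfree}
For each hyperbolic group $\Gamma$ there is a constant $C$ with the following property. Let $\pi\colon\Lambda\to\Gamma$ be a homomorphism with amenable kernel, and let $f_1,f_2,f_3\ge0$ be supported in a finite set $\Omega\subset\Lambda$. Then
$$\Delta(f_1,f_2,f_3)\le C\bigl(\log(1+\#\Omega)\bigr)^{7/2}\,\kappa(\Omega)^{1/2}\,\|f_1\|_2\|f_2\|_2\|f_3\|_2 .$$
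\end{proposition}

Intervals in an infinite cyclic subgroup show that the exponent of $\kappa(\Omega)$ cannot be lowered. Section \ref{trees} contains what we need about actions on trees and cube complexes. The three propositions are proved in Sections \ref{higman}, \ref{monsters} and \ref{hyperbolic} respectively. Granting them, the theorems are deduced as follows.

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{embedding} to the groups $H_1$ and $H_2$ of Proposition \ref{examples}, and call the results $G_1$ and $G_2$. The inclusion $H_i\to G_i$ is Lipschitz, so $\rd_{G_i}(Cr)\ge\rd_{H_i}(r)$ for some $C$. This gives the two lower bounds. The remaining assertions are items (2), (3) and (4) of Proposition \ref{embedding}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion} and Corollary \ref{hyperbolicgraphs}]
In both statements the condition is necessary by \eqref{obstruction}. Suppose that $\#(A\cap B(r))=O(r^b)$, uniformly over the amenable subgroups $A$ that fix a vertex. This follows from either hypothesis. For the corollary, recall that an amenable subgroup of a given hyperbolic group has a trivial or infinite cyclic subgroup of bounded index.

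A coset of such an $A$ meets $B(r)$ in at most $\#(A\cap B(2r))$ elements. Hence, if $\Omega$ is contained in a vertex stabilizer $G_v$ and in the union of three two-sided translates of $B(r)$, then $\kappa(\Omega)=O(r^b)$ when computed in $G_v$. Also $\log(1+\#\Omega)=O(r)$. By Proposition \ref{lengthfree}, the hypothesis of Lemma \ref{blocks} holds with $\tau=O(r^{(b+7)/2})$. The constant is uniform because there are finitely many orbits of vertices. Lemmas \ref{blocks} and \ref{powers} now give $\rd_G(r)=O(r^{(b+3d+7)/2})$.
\end{proof}

\begin{remark}
Several ingredients have precedents. The reduction to vertex stabilizers in Lemma \ref{blocks} is the centroid argument of Chatterji and Ruane \cite{CR} and Sapir \cite{Sapir}. The embedding of Section \ref{higman} is Higman's rope trick \cite{Higman}, fed with the Rips construction \cite{Rips} and with Ol'shanskii's undistorted embedding theorem \cite{Olshanskii}. Lemma \ref{nica} is a variant of an argument of Nica \cite{Nica}. The idea that many coincidences among products force periodicity underlies the product theorems of Razborov \cite{Razborov}, Safin \cite{Safin}, and Delzant and Steenbock \cite{DS}; see \cite{SY} for recent work on product sets and Rapid Decay. Those results estimate the size of product sets, whereas Proposition \ref{lengthfree} is an $\ell^2$ inequality for arbitrary functions. The records used in its proof are a coarse substitute for the heavy paths of Sleator and Tarjan \cite{ST}.

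Two questions are not settled here. The group $G_1$ has torsion, and we do not know whether a torsion-free group with polynomially bounded amenable growth can fail Rapid Decay. Nor do we obtain examples with a finite classifying space.
\end{remark}

\section{Actions on trees and the Rapid Decay property}\label{trees}

All length functions below are integer valued, have finite balls and vanish only at the identity. The functions $\rd$ and $\alpha$, and the notion of a flat subgroup, make sense for any of them. Radii are at least $1$.

We use the following facts about a hyperbolic group $\Gamma$; see \cite[Chapter III.$\Gamma$]{BH}. Amenable subgroups have a trivial or infinite cyclic subgroup of uniformly bounded index. Centralizers of elements of infinite order are virtually cyclic. There is $c>0$ such that $|g^n|\ge c|n|$ for all $g$ of infinite order. In particular, amenable subgroups are flat and $\alpha_\Gamma(r)=O(r)$.

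\subsection{Triangle sums}
By the Cauchy--Schwarz inequality, $\Delta(f_1,f_2,f_3)$ is at most $\|f_1*f_2\|_2\|f_3\|_2$. Conversely, to prove Rapid Decay it is enough to bound $\Delta$ when all three functions are supported in the same ball.

\begin{lemma}\label{powers}
Suppose that $\Delta(f_1,f_2,f_3)\le Cr^a\prod_i\|f_i\|_2$ for all $r$ and all $f_i\ge0$ supported in $B(r)$. Then $\rd(r)\le 4^aCr^a$.
\end{lemma}

\begin{proof}
Write $\check f(g)=f(g^{-1})$. Let $f,g\ge0$ be supported in $B(r)$, and put $h=f*g$. Since $\|h\|_2^2=\Delta(f,g,\check h)$, we get
$$\|f*g\|_2\le\Theta(r)\|f\|_2\|g\|_2,\qquad \Theta(r)=C(2r)^a .$$
Let $F_0=\check f*f$ and $F_{j+1}=F_j*F_j$. The function $F_j$ is supported in $B(2^{j+1}r)$, so
$$\|F_0\|_2\le\Theta(r)\|f\|_2^2,\qquad \|F_{j+1}\|_2\le\Theta(2^{j+1}r)\|F_j\|_2^2 .$$
As the canonical trace is faithful, the operator norm of $f$ on $\ell^2(G)$ equals $\lim_j\|F_j\|_2^{1/2^{j+1}}$. It is therefore at most
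$$\|f\|_2\prod_{j\ge0}\Theta(2^jr)^{1/2^{j+1}}=2^a\,\Theta(r)\|f\|_2 .\qedhere$$
\end{proof}

\subsection{Reduction to the vertex-groups}
Let a finitely generated group $G$ act on a CAT(0) cube complex of dimension $d$, with base vertex $o$. For vertices $x,y$, let $I(x,y)$ be the set of vertices on combinatorial geodesics from $x$ to $y$. By Dilworth's theorem, the hyperplanes separating $x$ from $y$ split into at most $d$ chains. So $\#I(x,y)\le(D+1)^d$ when $x$ and $y$ are at distance $D$. Fix $r$ and, for vertices $a,b$, put
$$E(a,b)=\{g\in B(r) : gb=a\text{ and }a\in I(o,go)\}.$$

Suppose that $f_1,f_2,f_3$ are supported in $E(a_1,a_2)$, $E(a_2,a_3)$, $E(a_3,a_1)$ and are non-zero. Then $a_i=t_iv$ for a single vertex $v$ and some $t_i\in G$. The functions $g\mapsto f_i(t_igt_{i+1}^{-1})$, with indices modulo $3$, are supported in the stabilizer $G_v$. They have the same norms and the same triangle sum as the $f_i$. Thus the h	ypothesis of the next lemma concerns the vertex stabilizers only.

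\begin{lemma}\label{blocks}
Suppose that $\Delta(f_1,f_2,f_3)\le\tau\prod_i\|f_i\|_2$ whenever $f_1,f_2,f_3\ge0$ are supported in $E(a_1,a_2)$, $E(a_2,a_3)$, $E(a_3,a_1)$ for some vertices $a_i$. Then
$$\Delta(f_1,f_2,f_3)\le Cr^{3d/2}\,\tau\prod_i\|f_i\|_2$$
for all $f_i\ge0$ supported in $B(r)$, where $C$ does not depend on $r$.
\end{lemma}

\begin{proof}
Let $g_1g_2g_3=1$ with $g_i\in B(r)$. Put $x_1=1$, $x_2=g_1$ and $x_3=g_1g_2$. Let $m$ be the median of the vertices $x_io$, and let $a_i=x_i^{-1}m$. Then $g_i\in E(a_i,a_{i+1})$.

Let $F_i(a,b)$ be the $\ell^2$-norm of the restriction of $f_i$ to $E(a,b)$. By the hypothesis and the Cauchy--Schwarz inequality,
$$\Delta(f_1,f_2,f_3)\le\tau\sum_{a_1,a_2,a_3}F_1(a_1,a_2)F_2(a_2,a_3)F_3(a_3,a_1)\le\tau\prod_i\|F_i\|_2 .$$
An element $g$ belongs to at most $\#I(o,go)=O(r^d)$ of the sets $E(a,b)$. Hence $\|F_i\|_2^2=O(r^d)\|f_i\|_2^2$.
\end{proof}

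\begin{corollary}\label{treeRD}
A finitely generated group $G$ acting on a tree has the Rapid Decay property if and only if each vertex stabilizer has it with respect to the restriction of the word length of $G$.
\end{corollary}

\begin{proof}
Necessity is clear. Let $V$ be the finite set of vertices on the segments $[o,so]$, where $s$ is a generator or its inverse. Each vertex of $[o,go]$ has the form $tv$ with $v\in V$ and $|t|\le|g|$. So in the discussion before Lemma \ref{blocks} we may take $v\in V$ and $|t_i|\le r+C$. The translated functions are then supported in $G_v\cap B(3r+2C)$, so $\tau$ is polynomial in $r$. Lemmas \ref{blocks} and \ref{powers} conclude.
\end{proof}

\subsection{Controlled HNN extensions}
Both of our constructions are of the following kind.

\begin{definition}\label{controlled}
Let $W$ be a group with a length function $\ell$, and let $\theta\colon U\to V$ be an isomorphism between two subgroups of $W$. The HNN extension
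$$G=\langle W,t\mid t^{-1}ut=\theta(u),\ u\in U\rangle$$
is {\em controlled} if there are a torsion-free hyperbolic group $\Gamma$, a homomorphism $\rho\colon W\to\Gamma$ and a constant $C_0\geq 1$ such that, for all $w\in W$ and $u\in U$,
$$|\rho(w)|_\Gamma\le\ell(w),\qquad \rho(\theta(u))=\rho(u),\qquad \ell(u)+\ell(\theta(u))\le C_0|\rho(u)|_\Gamma .$$
The {\em cost} of an expression $w_0t^{\pm1}w_1\cdots t^{\pm1}w_k$ is $k+\sum_i\ell(w_i)$. We write $|g|$ for the least cost of an expression for $g\in G$.
\end{definition}

\begin{lemma}\label{hnn}
Let $G$ be a controlled HNN extension of $(W,\ell)$.
\begin{enumerate}
\item We have $|w|\le\ell(w)\le C_0|w|$ for all $w\in W$.
\item An amenable subgroup of $G$ is either flat or conjugate into $W$.
\item We have $\alpha_G(r)\le Cr^2+\alpha_W(3C_0r)$ for some constant $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $\rho$ to $G$ by setting $\rho(t)=1$, so that $|\rho(g)|_\Gamma\le|g|$. Let $o$ be the vertex of the Bass--Serre tree whose stabilizer is $W$. An expression for $g$ traces a path from $o$ to $go$, with one edge for each letter $t^{\pm1}$.

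\medskip
\underline{Item (1)}: An expression of least cost for $w\in W$ traces a closed path. Cut it at its returns to $o$. This writes $w$ as a product of letters $w_i$ and of subwords $y=t^{\pm1}\cdots t^{\pm1}$ that leave $o$ and come back through the same edge. By Britton's lemma each $y$ represents an element of $U\cup V$. So $\ell(y)\le C_0|\rho(y)|_\Gamma$, which is at most $C_0$ times the cost of the subword. Summing gives $\ell(w)\le C_0|w|$. The other inequality is trivial.

\medskip
\underline{Item (2)}: Let $A$ be an amenable subgroup that fixes no vertex. It contains no non-abelian free group, so a subgroup $A_1$ of index at most $2$ fixes an end \cite{PV}. Let $\beta\colon A_1\to\Z$ be the signed translation towards that end. Then $|\beta(g)|\le d(o,go)\le|g|$.

An element of $\ker\beta$ fixes an edge, so it is conjugate into $U$. By Definition \ref{controlled}, $\rho$ is injective on $U$. Hence $(\beta,\rho)$ is a Lipschitz injective homomorphism from $A_1$ to $\Z\times\rho(A_1)$. The group $\rho(A_1)$ is an amenable subgroup of $\Gamma$, so it is cyclic and undistorted. It follows that $A$ is flat, and that
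$$\#(A\cap B(r))\le2\,\#(A_1\cap B(2r))\le 2(4r+1)\,\alpha_\Gamma(2r)\le Cr^2 .$$

\medskip
\underline{Item (3)}: It remains to consider an amenable subgroup $A$ that fixes a vertex. Let $v$ be the vertex closest to $o$ among those fixed by all of $A\cap B(r)$. If $v\ne o$, some $g\in A\cap B(r)$ moves the last edge of $[o,v]$, and then $v\in[o,go]$. So in all cases $v=xo$ with $|x|\le r$. The set $x^{-1}(A\cap B(r))x$ lies in an amenable subgroup of $W$. By item (1), its elements have $\ell$-length at most $3C_0r$.
\end{proof}

\section{Ensuring finite presentability}\label{higman}

We use two published embedding results. By Ol'shanskii's theorem \cite{Olshanskii}, a finitely generated, recursively presented group is an undistorted subgroup of some finitely presented group. By the Rips construction \cite{Rips}, every finitely presented group is a quotient of a torsion-free hyperbolic group by a finitely generated normal subgroup.

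\begin{proof}[Proof of Proposition \ref{embedding}]
Embed $H$ without distortion in a finitely presented group $Q$, and choose an exact sequence
$$1\to K\to\Gamma\xrightarrow{\ \varphi\ }Q\to1$$
with $\Gamma$ torsion-free hyperbolic and $K$ finitely generated. Let $\widetilde H=\varphi^{-1}(H)$. Give $W=\Gamma\times H$ the sum $\ell$ of the two word lengths, and define
$$G=\bigl\langle\,\Gamma\times H,\ t\ \bigm|\ t^{-1}(\gamma,1)t=(\gamma,\varphi(\gamma)),\ \gamma\in\widetilde H\,\bigr\rangle .$$
For $\gamma\in\widetilde H$ we have $|\varphi(\gamma)|_H\le C|\varphi(\gamma)|_Q\le C'|\gamma|_\Gamma$. So this extension is controlled by the projection $\rho\colon W\to\Gamma$. The length $|\cdot|$ of Definition \ref{controlled} is a word length on $G$.

\medskip
\underline{Finite presentation}: Let $\bar x_1,\dots,\bar x_m$ generate $H$, and lift them to elements $x_i\in\widetilde H$. Let $k_1,\dots,k_n$ generate $K$. The $x_i$ and $k_j$ together generate $\widetilde H$. So $G$ is generated by $\Gamma$, the $\bar x_i$ and $t$, subject to the relations of $H$ and to the following finitely many relations:
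\begin{itemize}
\item those of $\Gamma$;
\item each $\bar x_i$ commutes with each generator of $\Gamma$;
\item $t^{-1}x_it=x_i\bar x_i$ and $t^{-1}k_jt=k_j$.
\end{itemize}
The relations of $H$ follow from these. Indeed, let $w$ be a word such that $w(\bar x)=1$ in $H$. Then $w(x)\in K$, so the listed relations give both $t^{-1}w(x)t=w(x)$ and $t^{-1}w(x)t=w(x)w(\bar x)$. They therefore imply $w(\bar x)=1$.

\medskip
\underline{The four properties}: By Lemma \ref{hnn}(1), the group $W$, and hence $H$, is undistorted in $G$. Rapid Decay passes to subgroups and to direct products, and $\Gamma$ has it \cite{Jolissaint,Harpe}. Thus Corollary \ref{treeRD} gives item (1).

An amenable subgroup of $W$ is contained in the product of its two projections, and the first of these is cyclic and undistorted in $\Gamma$. So $\alpha_W(r)\le Cr\,\alpha_H(r)$. Moreover, amenable subgroups of $W$ are flat if those of $H$ are. Items (2) and (3) now follow from Lemma \ref{hnn}. Item (4) holds because a finite subgroup of $G$ is conjugate into $W$.
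\end{proof}

\section{The finitely generated examples}\label{monsters}

\subsection{A common construction}
Let $P_1,P_2,\dots$ be finitely generated groups without elements of order $2$. Let $I_1,I_2,\dots$ be pairwise disjoint finite sets of positive integers, and suppose that $P_N$ is generated by elements $b_k$, $k\in I_N$. Let $F$ be the free group on $a,c$, and put
$$W=F*P_1*P_2*\cdots .$$
Let $\ell$ be the weighted word length on $W$ in which $a$ and $c$ have weight $1$ and $b_k$ has weight $k$. The retractions of $W$ onto $\langle a\rangle$, $\langle c\rangle$, $F$ and the $P_N$ do not increase $\ell$. For $k\in\bigcup_NI_N$ put $u_k=a^kc^ka^k$, and define
$$H=\langle W,t\mid t^{-1}u_kt=b_ku_k\rangle .$$

\begin{lemma}\label{common}
The group $H$ is a controlled HNN extension of $(W,\ell)$. It is generated by $a,c,t$, and its word length is bi-Lipschitz equivalent to $|\cdot|$. The element $b_k$ has word length at most $8k$.

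An amenable subgroup $A$ of $W$ is either conjugate into some $P_N$, or is cyclic, undistorted, and has at most $2r+1$ elements of $\ell$-length at most $r$.
\end{lemma}

\begin{proof}
Let $u=u_{k_1}^{\pm1}\cdots u_{k_n}^{\pm1}$ be a reduced word in the $u_k$. The power of $a$ between two consecutive powers of $c$ is non-zero, so $|u|_F\ge\sum_ik_i$. Hence the $u_k$ freely generate a subgroup $U$.

The retraction $\rho\colon W\to F$ sends $b_ku_k$ to $u_k$. So $u_k\mapsto b_ku_k$ defines an injective homomorphism $\theta$ on $U$, with $\rho\theta=\rho$. Moreover
$$\ell(u)+\ell(\theta(u))\le7\sum_ik_i\le7|\rho(u)|_F,$$
so the extension is controlled. Since $b_k=t^{-1}u_kt\,u_k^{-1}$ has word length at most $6k+2\le 8k$, the two lengths on $H$ are equivalent.

By Kurosh's theorem and the absence of elements of order $2$, an amenable subgroup of $W$ is either conjugate into a factor or infinite cyclic. Let $g$ generate an infinite cyclic subgroup that is not conjugate into any $P_N$. If $g$ is conjugate into $\langle a\rangle$ or $\langle c\rangle$, a retraction shows that $\ell(g^n)\ge|n|$. Otherwise $g^n$ has at least $|n|$ syllables, with the same conclusion.
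\end{proof}

If the $P_N$ have uniformly recursive presentations and the sets $I_N$ are computable, then $H$ is recursively presented. This will be the case in both examples.

\subsection{Powers of a Burnside group}
Fix $p=1003$, and let $\mathcal B$ be the free Burnside group of rank $2$ and exponent $p$. Adian \cite{Adian} proved that free Burnside groups of odd exponent at least $665$ and rank at least $2$ are non-amenable. Atabekyan \cite{Atabekyan} proved that, for odd exponent at least $1003$, every non-cyclic subgroup of $\mathcal B$ contains a free Burnside group of the same exponent and of infinite rank. Hence every amenable subgroup of $\mathcal B$ is cyclic, of order at most $p$.

\begin{lemma}\label{nica}
A finitely generated non-amenable group satisfies $\rd(n)\ge c\sqrt n$ for some $c>0$ and all integers $n\geq1$.
\end{lemma}

\begin{proof}
Let $v_j=\#B(j)$ and $\xi_j=v_j^{-1/2}\mathbf 1_{B(j)}$. The function $\mathbf 1_{B(j)}*\mathbf 1_{B(j+k)}$ equals $v_j$ on $B(k)$, and $v_{j+k}\le v_jv_k$. Hence $\xi_j*\xi_{j+k}\ge\xi_k$ pointwise. For $f=\sum_{j=1}^n\xi_j$ and $g=\sum_{j=1}^{2n}\xi_j$ we get $f*g\ge nf$.

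By non-amenability, $v_{j+1}/v_j$ is bounded below by a constant larger than $1$. So $\langle\xi_j,\xi_{j+k}\rangle=(v_j/v_{j+k})^{1/2}$ decays exponentially in $k$, uniformly in $j$. Thus $\|g\|_2^2=O(n)$, and $\|f*g\|_2\ge c\sqrt n\,\|f\|_2\|g\|_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{examples}(1)]
Take $P_N=\mathcal B^N$. Index its $2N$ standard generators by the set $I_N$ of integers in $[p^N,p^N+2N)$. Call the resulting group $H_1$.

An amenable subgroup of $P_N$ is contained in the product of its $N$ projections, so it has order at most $p^N$. On the other hand, the retraction onto $P_N$ shows that every conjugate in $W$ of a non-trivial element of $P_N$ has $\ell$-length at least $p^N$. So an amenable subgroup conjugate into $P_N$ has at most $r$ elements of $\ell$-length at most $r$. By Lemma \ref{common}, $\alpha_W(r)\le2r+1$ and all amenable subgroups of $W$ are flat. By Lemma \ref{hnn}, $\alpha_{H_1}(r)=O(r^2)$ and all amenable subgroups of $H_1$ are flat.

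Let $f,g$ be the functions on $\mathcal B$ given by the proof of Lemma \ref{nica}. Regard $f^{\otimes N}$ and $g^{\otimes N}$ as functions on $P_N\le H_1$. The generators of $P_N$ have word length at most $16p^N$, so $f^{\otimes N}$ is supported in the ball of radius $16Np^Nn$. Therefore
$$\rd_{H_1}(16Np^Nn)\ge(c\sqrt n)^N\qquad\text{for all }N,n\ge1 .$$
Take $n=p^N$. As $\rd_{H_1}$ is non-decreasing, we get $\rd_{H_1}(r)\ge\exp(c'(\log r)^2)$ for large $r$.
\end{proof}

\subsection{Temporary distortion}
In the torsion-free example, cyclic subgroups are exponentially distorted over a long but finite range.

\begin{proof}[Proof of Proposition \ref{examples}(2)]
Take $P_N=\Z$, with generators $b_{N^2+i}=2^i$ for $0\le i<N$. Call the resulting group $H_2$. It is torsion-free because $W$ is. Each $P_N$ is a retract of $W$ and is undistorted in $(W,\ell)$. By Lemmas \ref{common} and \ref{hnn}, all amenable subgroups of $H_2$ are flat.

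Binary expansion shows that the elements $0,1,\dots,2^N-1$ of $P_N$ have word length at most $16N^3$. By \eqref{obstruction}, $\rd_{H_2}(16N^3)\ge2^{N/2}$.
\end{proof}

\begin{remark}
In this example $W$ is free of countable rank, so it embeds in a hyperbolic group, and Theorem \ref{criterion} applies to $H_2$. Hence the uniformity in that theorem cannot be replaced by a growth condition on each amenable subgroup separately.
\end{remark}

\section{Hyperbolic groups}\label{hyperbolic}

This section proves Proposition \ref{lengthfree}. Fix $\pi\colon\Lambda\to\Gamma$ and $\Omega$ as in the statement. At the cost of a factor $2$ in $\#\Omega$ and $\kappa(\Omega)$, we may assume that $\Omega=\Omega^{-1}$. Write
$$n=\#\Omega,\qquad L=\log_2(1+n),\qquad \kappa=\kappa(\Omega).$$
All implied constants depend only on $\Gamma$.

Let $X$ be a Cayley graph of $\Gamma$, on which $\Lambda$ acts through $\pi$. In this section $|g|$ denotes the distance in $X$ from $1$ to $\pi(g)$. We write
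$$(g|h)=\tfrac12\bigl(|g|+|h|-|g^{-1}h|\bigr)$$
for the Gromov product, which is a half-integer. Choose an integer $\delta\ge1$ such that
\begin{equation}\label{gromov}
(g|h)\ge\min\{(g|k),(k|h)\}-\delta,
\end{equation}
and such that any two geodesics of $X$ issuing from a point stay $\delta$-close until the Gromov product of their endpoints. For each $g$, fix a geodesic $\gamma_g$ from $1$ to $\pi(g)$.

The idea is to locate the centre of a triangle along each of its sides. On at least two of the sides it has only $O(L)$ possible positions. If it has many on the third side, that side is nearly periodic.

\subsection{Shifts}
Let $\gamma\colon[0,s]\to X$ be a geodesic. An element $e\in\Gamma$ is a {\em $\tau$-shift} of $\gamma$ if
$$d(e\gamma(u),\gamma(u+\tau))\le4\delta\qquad\text{whenever }u,\ u+\tau\in[0,s].$$
The next lemma is a standard consequence of acylindricity, and we include its proof.

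\begin{lemma}\label{shifts}
There are $\varepsilon\in(0,1)$ and $s_0,N\ge1$ with the following property. If $s\ge s_0$, then the $\tau$-shifts of $\gamma$ with $|\tau|\le\varepsilon s$ lie in a union of $N$ cosets of a cyclic subgroup.
\end{lemma}

\begin{proof}
Choose an integer $J$ larger than the order of any torsion element of $\Gamma$, and larger than the number of elements moving a point of $X$ by at most $12\delta$. Put $\varepsilon=1/(8J)$, $D=4\delta J$ and $s_0=16D$. Let $x=\gamma(s/2)$.

If all the shifts under consideration have $|\tau|\le4\delta$, they move $x$ by at most $8\delta$, and we are done. Otherwise let $e$ be one with $|\tau|>4\delta$. For $1\le j\le J$ and $u\in[s/4,3s/4]$, induction gives
$$d(e^j\gamma(u),\gamma(u+j\tau))\le4\delta j\le D .$$
In particular $e^jx\ne x$ for these $j$, so $e$ has infinite order.

Consider two geodesics of equal length whose corresponding endpoints are $D$-close. Cutting the quadrilateral into two thin triangles shows that, at distance at least $2D$ from their ends, they are $2\delta$-close after a shift of parameter by at most $D$. So there are numbers $\tau_j$, with $|\tau_j|\le s/4$, such that
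$$d(e^j\gamma(u),\gamma(u+\tau_j))\le2\delta\qquad\text{for }u\in[3s/8,5s/8].$$

Let $e'$ be any $\tau'$-shift with $|\tau'|\le\varepsilon s$. Both $e'e^jx$ and $e^je'x$ are within $6\delta$ of $\gamma(s/2+\tau_j+\tau')$. So the $J$ commutators $e^{-j}e'^{-1}e^je'$ move $x$ by at most $12\delta$, and two of them coincide. It follows that $e'$ commutes with $e^{J!}$. The centralizer of $e^{J!}$ has a cyclic subgroup of bounded index, which proves the lemma.
\end{proof}

\subsection{Records}
Given a total order on $\Omega$, we call $P\in\Omega$ a {\em record for $g\in\Omega$} if $(g|P)>(g|P')$ for every $P'$ preceding $P$.

\begin{lemma}\label{order}
For some order on $\Omega$, every $g\in\Omega$ has at most $2L$ records.
\end{lemma}

\begin{proof}
Fix $g$ and choose the order uniformly at random. Breaking the ties among the numbers $(g|P)$ can only add records. The number $R$ of records of a random permutation is a sum of independent Bernoulli variables with parameters $1,\frac12,\dots,\frac1n$. So the expectation of $2^R$ is $n+1$, and the probability that $R>2L$ is at most $1/(n+1)$. A union bound over the $n$ choices of $g$ concludes.
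\end{proof}

We fix such an order. Let $\Sp(g)$ be the set of half-integers in $[0,|g|]$ within $2\delta$ of $(g|P)$ for some record $P$ for $g$. Put
$$\Sp^*(g)=\Sp(g)\cup\bigl(|g|-\Sp(g^{-1})\bigr).$$
These sets of {\em special positions} have $O(L)$ elements, and $\Sp^*(g^{-1})=|g|-\Sp^*(g)$.

\begin{lemma}\label{corner}
Let $g,h\in\Omega$ and suppose that $t=(g|h)\notin\Sp(g)$. Let $P$ be the first element of $\Omega$ with $(g|P)\ge t$. Then $P$ is a record for $h$, and $t\in\Sp(h)$.
\end{lemma}

\begin{proof}
The element $P$ is a record for $g$. Since $t\notin\Sp(g)$, we have $(g|P)>t+2\delta$, and $(g|P')<t-2\delta$ for all $P'$ preceding $P$. Three applications of \eqref{gromov} give
$$t-\delta\le(h|P)\le t+\delta\qquad\text{and}\qquad(h|P')<t-\delta .\qedhere$$
\end{proof}

For $g\in\Omega$, the non-special half-integers of $[0,|g|]$, meaning those outside $\Sp^*(g)$, form $O(L)$ maximal runs of consecutive half-integers. We regard these runs as closed real intervals, possibly reduced to a point, and call them the {\em gaps} of $g$.

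Let $J$ be a gap of $g$. As $t$ varies in $J$, neither the first $P$ with $(g|P)\ge t$ nor the first $P'$ with $(g^{-1}|P')\ge|g|-t$ changes. We call $(P,P')$ the {\em guides} of $J$. By thinness,
\begin{equation}\label{guides}
d\bigl(\gamma_P(u),\,g\gamma_{P'}(|g|-u)\bigr)\le2\delta\qquad\text{for all }u\in J .
\end{equation}

The gaps can have arbitrarily many different orders of magnitude. The next lemma cuts them into pieces whose lengths can be guessed, up to a factor $2$, from a single position.

\begin{lemma}\label{pieces}
There are sets $\Sigma(t)\subset[0,\infty)$, indexed by $t\ge0$, with $O(L)$ elements each, such that the following holds. For each $g\in\Omega$, the gaps of $g$ can be subdivided into a total of $O(L^2)$ closed intervals, called {\em pieces}. Each piece $I$, of length $s$, satisfies one of the following:
\begin{itemize}
\item for all $t\in I$, the set $\Sigma(t)$ meets $[s,2s]$;
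\item for all $t\in I$, the set $\Sigma(|g|-t)$ meets $[s,2s]$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $m_0<\dots<m_q$ be the endpoints of all the gaps of all the elements of $\Omega$, so that $q=O(nL)$. Call an interval {\em dyadic} if it has the form $[m_{i2^j},m_{(i+1)2^j}]$. Every real number lies in $O(L)$ dyadic intervals. Every interval $[m_a,m_b]$ with $a<b$ is a union of $O(L)$ dyadic intervals with disjoint interiors. Let $\Sigma(t)$ consist of $0$ and of the distances from $t$ to the endpoints of the dyadic intervals containing $t$.

A gap reduced to a point is a piece by itself. Let $J$ be any other gap of $g$. Then $|g|-J$ is a gap of $g^{-1}$. Decompose both $J$ and $|g|-J$ into dyadic intervals, reflect the second decomposition, and take the common refinement. This cuts $J$ into $O(L)$ intervals $[x,y]$. The pieces are the two halves of each $[x,y]$.

Let $I$ be the right half of $[x,y]$, of length $s$. For $t\in I$ we have $s\le t-x\le2s$. Either $x$ is an endpoint of a dyadic interval containing $[x,y]$, or $|g|-x$ is an endpoint of a dyadic interval containing $|g|-[x,y]$. These two cases give the two alternatives. The left half is treated in the same way, using $y$.
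\end{proof}

\subsection{Counting triangles}
A {\em rectangle} is a triple $R=(g_R,Y_R,Z_R)$ with $g_R\in\Omega$ and $Y_R,Z_R\subset\Omega$. It {\em covers} the triples $(g_R,h,k)$ with $h\in Y_R$, $k\in Z_R$ and $h=g_Rk$.

\begin{lemma}\label{rectangles}
Consider an indexed family of rectangles. Suppose that each $g$ equals $g_R$ for at most $M$ of them, and that each pair $(h,k)$ lies in $Y_R\times Z_R$ for at most $K$ of them. Then, for $f,\eta,\xi\ge0$, the sum of $f(g)\eta(h)\xi(k)$ over the covered triples is at most $\sqrt{MK}\,\|f\|_2\|\eta\|_2\|\xi\|_2$.
\end{lemma}

\begin{proof}
By two applications of the Cauchy--Schwarz inequality, the sum is at most
\begin{multline*}
\sum_Rf(g_R)\,\|\eta|_{Y_R}\|_2\,\|\xi|_{Z_R}\|_2\\
\le\Bigl(\sum_Rf(g_R)^2\Bigr)^{1/2}\Bigl(\sum_R\|\eta|_{Y_R}\|_2^2\,\|\xi|_{Z_R}\|_2^2\Bigr)^{1/2}.
\end{multline*}
The first factor is at most $\sqrt M\|f\|_2$, and the second is at most $\sqrt K\|\eta\|_2\|\xi\|_2$.
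\end{proof}

\begin{proof}[Proof of Proposition \ref{lengthfree}]
Let $g_1g_2g_3=1$ with $g_i\in\Omega$. The {\em position of the centre} on the side $g_i$ is $(g_i|g_{i-1}^{-1})$, with indices modulo $3$. Call the side $g_i$ {\em special} if this position belongs to $\Sp^*(g_i)$. Write
$$g=g_1,\qquad k=g_2,\qquad h=g_3^{-1}=gk .$$
Then $(g|h)+(g^{-1}|k)=|g|$. Since $\Delta$ is invariant under cyclic permutations, it is enough to bound the contributions of two kinds of triangles.

We will use the following remark twice. Given two points of $X$, only boundedly many elements of $\Gamma$ send the first to within a bounded distance of the second. So only $O(\kappa)$ elements of $\Omega$ do, because $\ker\pi$ is amenable.

\medskip
\underline{Case 1: all three sides are special}. For $g\in\Omega$ and $t\in\Sp^*(g)$, form the rectangle with $g_R=g$ and
\begin{align*}
Y_R&=\{h : t\in\Sp^*(h),\ (g|h)\ge t\},\\
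Z_R&=\{k : |g|-t\in\Sp^*(k),\ (g^{-1}|k)\ge|g|-t\}.
\end{align*}
These rectangles cover the triangles under consideration, and $M=O(L)$.

Fix $(h,k)$. There are $O(L^2)$ choices for $t\in\Sp^*(h)$ and $t'=|g|-t\in\Sp^*(k)$. For each choice, thinness gives $d(\gamma_h(t),g\gamma_k(t'))\le2\delta$, which leaves $O(\kappa)$ possibilities for $g$. So $K=O(L^2\kappa)$.

\medskip
\underline{Case 2: the side $g$ is not special}. For $g\in\Omega$ and a piece $I$ of a gap of $g$ with guides $(P,P')$, form the rectangle with $g_R=g$ and
\begin{align*}
Y_R&=\{h : P\text{ is a record for }h,\ \Sp(h)\cap I\ne\emptyset\},\\
Z_R&=\{k : P'\text{ is a record for }k,\ \Sp(k)\cap(|g|-I)\ne\emptyset\}.
\end{align*}
By Lemma \ref{corner}, applied to $(g,h)$ and to $(g^{-1},k)$, these rectangles cover the triangles under consideration. Here $M=O(L^2)$.

Fix $(h,k)$. To each rectangle with $(h,k)\in Y_R\times Z_R$ we attach the following data:
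\begin{itemize}
\item its guides $P$ and $P'$;
\item positions $t\in\Sp(h)\cap I$ and $t'\in\Sp(k)\cap(|g|-I)$;
\item a number $\sigma\in\Sigma(t)\cup\Sigma(t')$ such that the length of $I$ lies in $[\sigma/2,\sigma]$, as provided by Lemma \ref{pieces}.
\end{itemize}
There are $O(L^5)$ possible data. We claim that each is attached to $O(\kappa)$ rectangles. At most two pieces of a given $g$ contain $t$, so it is enough to count the elements $g$. For all of them,
$$I\subset[t-\sigma,t+\sigma]\qquad\text{and}\qquad\bigl||g|-t-t'\bigr|\le\sigma .$$

If $\sigma\le4s_0$, then \eqref{guides} gives $d(\gamma_P(t),g\gamma_{P'}(t'))\le2\delta+4s_0$, and the claim follows from the remark above.

Suppose that $\sigma>4s_0$. Split the pairs $(g,I)$ into boundedly many classes, so that within a class both $|g|$ and the left endpoint of $I$ vary by at most $\varepsilon\sigma/4$. The pieces in one class contain a common interval $I_0$ of length $\sigma/4$. Let $g_0$ and $g$ belong to this class, and put $\tau=|g|-|g_0|$. If $u$ and $u+\tau$ lie in $I_0$, then \eqref{guides} gives
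\begin{align*}
d\bigl(\gamma_P(u),\,g_0\gamma_{P'}(|g_0|-u)\bigr)&\le2\delta,\\
d\bigl(\gamma_P(u+\tau),\,g\gamma_{P'}(|g_0|-u)\bigr)&\le2\delta .
\end{align*}
So $\pi(gg_0^{-1})$ is a $\tau$-shift of $\gamma_P|_{I_0}$, with $|\tau|\le\varepsilon\sigma/4$. By Lemma \ref{shifts}, these shifts lie in $N$ cosets of a cyclic subgroup of $\Gamma$. The preimage of that subgroup in $\Lambda$ is amenable, so the class contains at most $N\kappa$ elements $g$. This proves the claim, and $K=O(L^5\kappa)$.

\medskip
In both cases $\sqrt{MK}=O(L^{7/2}\kappa^{1/2})$, and Lemma \ref{rectangles} completes the proof.
\end{proof}

\end{document}
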